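# Cut elimination for quantified modal nested sequents by a single simulation lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyon and Orlandelli introduced nested sequent calculi $\mathsf{NQ.L}$ for the modal cube with quantifiers, identity, and varying, increasing, decreasing or constant domains. They proved syntactic cut admissibility, soundness and completeness. We give a short, self-contained proof for exactly these calculi. Cut elimination remains syntactic and takes two inductions on derivations in total. The first shows that derivability is preserved by morphisms of sequents, and replaces all the structural and inversion lemmas. The second erases the cut formula from one premiss.

## 1. Introduction

We prove the following theorem of Lyon and Orlandelli [8]. The definitions are recalled in §2.

**Theorem.** *Let $\mathsf{NQ.L}$ be properly closed.*

1. *Cut and $\mathsf L$-Cut are admissible, by an effective transformation of derivations.*
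2. *A nested sequent $S$ is derivable if and only if $\mathrm{fm}(S)$ is valid on all $\mathsf L$-frames.*
3. *Weakening, contraction, substitution, necessitation and merge are height-preserving admissible, and every rule is height-preserving invertible.*

**Previous proofs.** The proof in [8] extends Brünnler's propositional argument [1]. It prepares for cut elimination with eleven inductions on derivations. Seven treat $R\bot$, substitution, the signature rules, weakening, necessitation and merge, inversion, and contraction. Four treat the modal structural rules $S_T$, $S_B$, $S_4$ and $\mathsf L$-Str. Cut and $\mathsf L$-Cut are then eliminated by induction on the cut formula and the sum of the heights of both premisses. Completeness is obtained from that of Hilbert systems, for which [2] is cited.

The most streamlined treatment I know is the 2026 journal version [9]. It covers more logics and changes the calculi, using reachability rules governed by formal grammars, as in [5]. It replaces the modal structural rules by one *shift* rule (see also [6]). It still proves height-preserving admissibility of the shift rule and a series of other structural rules, and height-preserving invertibility, before eliminating cut. It proves completeness by extracting a countermodel.

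**What is new.** The contribution is the proof of parts 1 and 3.

- A morphism of sequents may send a formula to one that the target has *already decomposed*, and an edge to one that the frame conditions *imply*. One short induction (Lemma 2) then does the work of weakening, substitution, inversion, contraction and all the modal structural rules. No shift lemma is needed.
- The cut argument (Lemma 3) inspects only one premiss, and never uses preservation of height.
- Proper closure is used only in Lemma 1, an elementary statement about paths in a tree.

Several ingredients are classical. Inverting one premiss of a cut and inducting on the other is the Schütte–Tait method [10]. "Already decomposed" refers to Hintikka's saturation conditions [4]. Accessibility relations on the nodes of a tree occur in prefixed tableaux [3] and in [1]. Homomorphisms of nested sequents are used for loop checking in [7]. Part 2 is proved by the standard countermodel method, as in [1, 9], reusing Lemma 1. No result from these works is assumed.

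## 2. The calculi

### Formulas and frames

Formulas are built from atoms $p(x_1,\dots,x_n)$ and $x=y$, and from $\bot$, using $\supset,\forall,\Box$. The letter $P$ ranges over atoms. The weight $|A|$ counts the occurrences of $\supset,\forall,\Box$ in $A$. We identify formulas that differ only in bound variables. Renaming bound variables and eigenvariables turns our derivations into the pure derivations of [8].

A frame has a set of worlds, an accessibility relation $\mathcal R$, and a domain $D_a$ for each world $a$, with $\bigcup_a D_a\ne\varnothing$. Variables are interpreted rigidly in $\bigcup_a D_a$. At each world, predicates are interpreted as relations on this set, and $=$ as identity. At $a$, the quantifier ranges over $D_a$, and $\Box$ over the successors of $a$.

Fix $\mathsf L\subseteq\{\mathbf D,\mathbf T,\mathbf B,\mathbf 4,\mathbf 5,\mathbf{CBF},\mathbf{BF},\mathbf{UI}\}$. These names denote, in order: serial, reflexive, symmetric, transitive, Euclidean, domains increasing along $\mathcal R$, domains decreasing along $\mathcal R$, and all domains equal. An $\mathsf L$-*frame* satisfies the conditions in $\mathsf L$.

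As in [8], we assume that $\mathsf L$ is *properly closed*: it contains each of $\mathbf 4,\mathbf 5,\mathbf{CBF},\mathbf{BF}$ that holds on all $\mathsf L$-frames.

### Sequents

A nested sequent is a finite rooted tree with an expression $X;\Gamma\Rightarrow\Delta$ at each node. Here $X$ is a finite multiset of variables, the *signature*, and $\Gamma,\Delta$ are finite multisets of formulas. With $\mathcal Ex:=\exists y\,(y=x)$, its formula interpretation is

$$\mathrm{fm}(X;\Gamma\Rightarrow\Delta,[S_1],\dots,[S_n])=\Big(\bigwedge_{x\in X}\mathcal Ex\wedge\bigwedge\Gamma\supset\bigvee\Delta\Big)\vee\bigvee_k\Box\,\mathrm{fm}(S_k).$$

We describe a sequent by its tree and its multiset of *items*. The items $u:x$, $u:A^\bullet$ and $u:A^\circ$ record an occurrence in the signature, antecedent and succedent of node $u$, respectively. We write $u\prec v$ if $v$ is a child of $u$, and $S+\varphi$ for $S$ with the item $\varphi$ added. For a formula item $\varphi$, the item $\bar\varphi$ is obtained by exchanging $\bullet$ and $\circ$.

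### Rules

We list the rules of [8], read from conclusion to premiss. The *initial sequents* are those containing $u:\bot^\bullet$, or both $u:P^\bullet$ and $u:P^\circ$. We regard them as inferences without premisses that require these items.

Four rules are *consuming*: they remove the item they require. Items of these four forms are *consumable*.

| Rule | Requires and removes | Adds |
|---|---|---|
| $L{\supset}$ | $u:(A\supset B)^\bullet$ | $u:A^\circ$ in one premiss, $u:B^\bullet$ in the other |
| $R{\supset}$ | $u:(A\supset B)^\circ$ | $u:A^\bullet$ and $u:B^\circ$ |
| $R\forall$ | $u:\forall xA^\circ$ | $u:y$ and $u:A(y/x)^\circ$, with $y$ fresh |
| $R\Box$ | $u:\Box A^\circ$ | a new child $v$ of $u$, and $v:A^\circ$ |

The other rules are *retaining*: they have one premiss and remove nothing.

| Rule | Requires | Condition | Adds |
|---|---|---|---|
| $L\forall$ | $u:\forall xA^\bullet$ and $u:z$ | | $u:A(z/x)^\bullet$ |
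| $Ref$ | | | $u:(x=x)^\bullet$ |
| $Repl$ | $u:(x=y)^\bullet$ and $u:P(x/z)^\bullet$ | | $u:P(y/z)^\bullet$ |
| $Repl_X$ | $u:(x=y)^\bullet$ and $u:x$ | | $u:y$ |
| $Rig$ | $u:(x=y)^\bullet$ | | $v:(x=y)^\bullet$ |
| $R_{ui}$ | | | $u:x$ |
| $R_D$ | | | a new empty child of $u$ |
| $L\Box$ | $u:\Box A^\bullet$ | $u\prec v$ | $v:A^\bullet$ |
| $R_T$ | $u:\Box A^\bullet$ | $u=v$ | $v:A^\bullet$ |
| $R_B$ | $u:\Box A^\bullet$ | $v\prec u$ | $v:A^\bullet$ |
| $R_4$ | $u:\Box A^\bullet$ | $u\prec v$ | $v:\Box A^\bullet$ |
| $R_5$ | $u:\Box A^\bullet$ | $u$ has a $\prec$-predecessor | $v:\Box A^\bullet$ |
| $R_{cbf}$ | $u:x$ | $u\prec v$ | $v:x$ |
| $R_{bf}$ | $v:x$ | $u\prec v$ | $u:x$ |
| $R_{5dom}$ | $u:x$ | $u$ and $v$ have $\prec$-predecessors | $v:x$ |

We call the last eight *transport rules*. The calculus $\mathsf{NQ.L}$ contains each of $R_D,R_T,R_B,R_4,R_5,R_{cbf},R_{bf},R_{ui}$ exactly when its axiom is in $\mathsf L$. It contains $R_{5dom}$ exactly when $\mathbf 5$ and at least one of $\mathbf{CBF},\mathbf{BF}$ are in $\mathsf L$. It contains all the remaining rules. We write $\vdash S$ for derivability.

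Coincidences in the table are harmless. If the two items required by $Repl$ coincide, the added item is that same item or $u:(y=y)^\bullet$, which $Ref$ supplies. If $u=v$ in $Rig$, $R_5$ or $R_{5dom}$, the added item is already present.

**Cut** infers $S$ from $S+u:A^\circ$ and $S+u:A^\bullet$. The rule **$\mathsf L$-Cut** infers $S$ from

$$S+u:\Box B^\circ\qquad\text{and}\qquad S+u:\Box B^\bullet+v_1:\Box B^\bullet+\dots+v_n:\Box B^\bullet .$$

Its side conditions are as follows.

- If $\mathbf 4,\mathbf 5\notin\mathsf L$, then $n=0$.
- If $\mathbf 4\in\mathsf L$ and $\mathbf 5\notin\mathsf L$, each $v_i$ is in the subtree rooted at $u$.
- If $\mathbf 5\in\mathsf L$ and $\mathbf 4\notin\mathsf L$, then $u$ is not the root.

## 3. Implied edges

On any rooted tree, finite or infinite, define a relation $\leadsto$ by cases.

- **(I)** $\mathbf 5\notin\mathsf L$. Take $\prec$, or its transitive closure if $\mathbf 4\in\mathsf L$. Add all loops if $\mathbf T\in\mathsf L$, and all reversed edges if $\mathbf B\in\mathsf L$.
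- **(II)** $\mathbf 5\in\mathsf L$ and $\mathbf T,\mathbf B\notin\mathsf L$. Let $u\leadsto v$ if $v$ is not the root and one of the following holds: $u$ is not the root, $u\prec v$, or $\mathbf 4\in\mathsf L$.
- **(III)** $\mathbf 5\in\mathsf L$, and $\mathbf T$ or $\mathbf B$ is in $\mathsf L$. Take the total relation, except that $\leadsto$ is empty if $\mathbf T\notin\mathsf L$ and the tree has only one node.

**Lemma 1.**

(a) *The relation $\leadsto$ contains $\prec$, satisfies those of $\mathbf T,\mathbf B,\mathbf 4,\mathbf 5$ that are in $\mathsf L$, and only grows when leaves are added. If $\mathbf 5\in\mathsf L$, it relates any two non-root nodes.*

(b) *Suppose the condition of a transport rule of $\mathsf{NQ.L}$ holds with $\leadsto$ in place of $\prec$. Then its added item is obtained from its required item by a finite, possibly empty, chain of transport inferences of $\mathsf{NQ.L}$.*

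*Proof.* Proper closure gives three facts.

- In (I), $\mathbf B$ and $\mathbf 4$ are not both in $\mathsf L$, since symmetric transitive relations are Euclidean.
- In (III), all $\mathsf L$-frames are symmetric and transitive, so $\mathbf 4\in\mathsf L$.
- If all $\mathsf L$-frames are symmetric, then $R_{cbf}$ and $R_{bf}$ are both present or both absent.

Given the first fact, (a) is read off the definition.

In (b) there is nothing to prove for $R_T$, and the claim for $R_B$ reduces to that for $L\Box$ by symmetry of $\leadsto$. Call a pair $u\leadsto v$ *downward* if $u\prec v$, or if $\mathbf 4\in\mathsf L$ and $v$ is a proper descendant of $u$. For such a pair, the claims for $R_4,R_{cbf},R_{bf}$ follow by iterating the rule along the path. For $L\Box$, copy the box to the parent of $v$ by $R_4$ if necessary, and apply $L\Box$. It remains to treat the other pairs, and the rules $R_5$ and $R_{5dom}$.

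(I) For a loop, $R_T$ does the work of $L\Box$, and nothing needs copying. For a reversed edge, $R_B$ does the work of $L\Box$, the rule $R_4$ is absent, and $R_{cbf}$ and $R_{bf}$ exchange roles.

(II) The nodes with a $\leadsto$-predecessor are exactly the non-root nodes, so the conditions of $R_5$ and $R_{5dom}$ are unchanged. A pair that is not downward consists of non-root nodes. Then $R_5$ copies a box from $u$ to $v$, or to the parent of $v$, where $L\Box$ applies. If $R_{cbf}$ or $R_{bf}$ is present, then $R_{5dom}$ is present and copies variables both ways.

(III) A box can be copied anywhere: by $R_4$ from the root, and by $R_5$ from any other node. If any of $R_{cbf},R_{bf},R_{5dom}$ is present, then the first two both are, so variables can be copied anywhere. Only $L\Box$ remains. If $\mathbf T\in\mathsf L$, copy the box to $v$ and use $R_T$. Otherwise $\mathbf B\in\mathsf L$ and $v$ has a neighbour. Copy the box there and use $L\Box$ or $R_B$. ∎

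## 4. The simulation lemma

We define two notions together, by recursion on weight. A sequent $G$ **covers** an item if it contains it or resolves it. Only consumable items can be resolved. The sequent $G$ **resolves**

- $u:(A\supset B)^\bullet$ if it covers $u:A^\circ$ or $u:B^\bullet$;
- $u:(A\supset B)^\circ$ if it covers $u:A^\bullet$ and $u:B^\circ$;
- $u:\forall xA^\circ$ if, for some variable $z$, it contains $u:z$ and covers $u:A(z/x)^\circ$;
- $u:\Box A^\circ$ if, for some node $v$ with $u\leadsto v$, it covers $v:A^\circ$.

In the last two clauses we call $z$ and $v$ *witnesses*. Covering persists:

> **(P)** An item covered by $G$ remains covered when items or leaves are added to $G$. It is also covered by each premiss of any inference with conclusion $G$.

This follows by induction on the weight of the item. The relation $\leadsto$ only grows, and the only item that can disappear is a consumed one, which each premiss resolves.

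A **morphism** $h:S\to G$ maps nodes of $S$ to nodes of $G$, and variables to variables, so that

- $u\prec v$ in $S$ implies $hu\leadsto hv$ in $G$;
- $G$ covers $h\varphi$ for every item $\varphi$ of $S$.

Here $h$ acts on the node and the free variables of an item. It need not be injective or preserve the root. Bound variables, and the placeholder $z$ of $Repl$, are chosen fresh, so that $h$ commutes with the substitutions in the rules.

**Lemma 2 (Simulation).** *If $\vdash S$ and $h:S\to G$ is a morphism, then $\vdash G$.*

*Proof.* We use induction on the derivation of $S$, for all $h$ and $G$. The items required by initial sequents and retaining rules are not consumable, so their images actually occur in $G$.

*Initial sequents.* If $S$ is initial, so is $G$.

*Retaining rules.* Let $S'$ be the premiss. For $R_D$ applied at $u$, apply $R_D$ to $G$ at $hu$, and let $h$ send the new node to the new node. For any other rule, $G$ contains the images of the required items, and the image of the condition holds with $\leadsto$ in place of $\prec$. So we can add the image of the added item to $G$, by Lemma 1(b) for a transport rule and by the rule itself otherwise.

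In each case we reach a sequent $G'$ from which $G$ is derivable. By (P), $h:S'\to G'$ is a morphism. The induction hypothesis gives $\vdash G'$.

*Consuming rules.* Let $\varphi$ be the consumed item. Suppose first that $G$ resolves $h\varphi$. If the rule introduces a fresh variable or node, let $h$ send it to the witness. By freshness, this does not change the image of $S$. By the definition of "resolves", $h$ is now a morphism from one of the premisses to $G$. The induction hypothesis gives $\vdash G$.

Otherwise $G$ contains $h\varphi$. Apply the same rule to it. Each resulting premiss $G'$ resolves $h\varphi$, and $h:S\to G'$ is a morphism by (P). The preceding paragraph gives $\vdash G'$. Hence $\vdash G$. ∎

Say that $G$ *covers* $S$ if its tree is that of $S$, possibly with leaves added, and it covers every item of $S$. Cut elimination uses only the case of Lemma 2 in which $h$ is the identity:

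> **(C)** A sequent that covers a derivable sequent is derivable.

In particular, weakening is admissible.

**Proof of part 3.** Call a morphism *strict* if it satisfies the definitions of this section with $\prec$ in place of $\leadsto$. The proofs of (P) and Lemma 2 apply equally to the strict notions. The conditions of the transport rules are then preserved literally, so Lemma 1(b) is not needed. Each inference is replaced by at most one inference, and the height does not increase.

Each property in part 3 is given by a strict morphism:

- the inclusion, for weakening (adding items or subtrees) and necessitation (adding a new root);
- the identity, for contraction (deleting a duplicate formula or signature item);
- the identity from a conclusion to a premiss, for inversion, by (P);
- the substitution itself, for substitution of free variables;
- the quotient map, for merge (identifying two siblings). ∎

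## 5. Cut elimination

We first record one consequence of (C).

> **(M)** Suppose that $\mathbf 4\in\mathsf L$ and $v$ is in the subtree rooted at $u$, or that $\mathbf 5\in\mathsf L$ and $u$ is not the root. If $\vdash S+u:\Box B^\circ$, then $\vdash S+v:\Box B^\circ$.

Indeed, the $R\Box$-premiss of $S+v:\Box B^\circ$ is $S$ with a new child $w$ of $v$ and the item $w:B^\circ$. By Lemma 1(a), $u\leadsto w$. So this premiss covers $S+u:\Box B^\circ$, and is derivable.

For a formula $A$, let $A^*$ be $A^\circ$ if $|A|=0$, and $A^\bullet$ otherwise.

**Lemma 3 (Erasure).** *Fix $A$, and let $\Phi$ be a finite multiset of items $u:A^*$, at arbitrary nodes $u$ of $S$. If $\vdash S+\Phi$, and $\vdash S+\bar\varphi$ for every $\varphi\in\Phi$, then $\vdash S$.*

*Proof.* We use an outer induction on $|A|$ and an inner induction on the derivation of $S+\Phi$, for all $S$ and $\Phi$. The case of a single item is Cut, so the outer hypothesis allows cuts on lighter formulas. By weakening, the assumptions $\vdash S+\bar\varphi$ survive the addition of items to $S$. Consider the last inference.

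*Case 1: it requires no occurrence in $\Phi$.* Its premisses, if any, have the form $S_i+\Phi$, where the same rule infers $S$ from the $S_i$. For each $\varphi\in\Phi$, the sequent $S_i+\bar\varphi$ covers $S+\bar\varphi$ by (P), and so is derivable. The inner hypothesis gives $\vdash S_i$, and the rule gives $\vdash S$.

In the remaining cases the inference requires some $\varphi=u:A^*$ in $\Phi$. Any other item it requires has a different form, and so lies in $S$.

*Case 2: $|A|=0$.* Only an initial sequent can require $\varphi$, and then $\bar\varphi$ is in $S$. Thus $S$ covers $S+\bar\varphi$, and is derivable.

*Case 3: $L{\supset}$, with $A=B\supset C$.* Apply the inner hypothesis to both premisses, with $\Phi$ minus the consumed occurrence. This gives
$$\vdash S+u:B^\circ\qquad\text{and}\qquad\vdash S+u:C^\bullet .$$
The sequent $S+u:B^\bullet+u:C^\circ$ covers $S+\bar\varphi$, and so is derivable. Weakening and a cut on $C$ give $\vdash S+u:B^\bullet$. A cut on $B$ gives $\vdash S$.

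*Case 4: $L\forall$, $L\Box$, $R_T$ or $R_B$.* The premiss is $S+\psi+\Phi$, where either

- $A=\forall xB$ and $\psi=u:B(z/x)^\bullet$, with $u:z$ in $S$; or
- $A=\Box B$ and $\psi=v:B^\bullet$, with $u\leadsto v$ by Lemma 1(a).

The inner hypothesis gives $\vdash S+\psi$. The sequent $S+\bar\psi$ resolves $\bar\varphi$, so it covers $S+\bar\varphi$ and is derivable. A cut on the lighter formula in $\psi$ gives $\vdash S$.

*Case 5: $R_4$ or $R_5$, with $A=\Box B$.* The premiss is $S+\Phi+v:\Box B^\bullet$. By (M), $\vdash S+v:\Box B^\circ$. Apply the inner hypothesis with $\Phi+v:\Box B^\bullet$ in place of $\Phi$. ∎

**Proof of part 1.** Cut is Lemma 3 with one item in $\Phi$. For $\mathsf L$-Cut, let $\Phi$ consist of the $n+1$ displayed occurrences of $\Box B^\bullet$. The side conditions ensure that (M) applies to each pair $u,v_i$. When $\mathbf 4,\mathbf 5\in\mathsf L$, use its first alternative if $u$ is the root and its second otherwise. So the left premiss gives $\vdash S+\bar\varphi$ for every $\varphi\in\Phi$, and Lemma 3 applies.

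Covering is decidable, since witnesses come from the finite sequent, and every step above is an explicit operation on derivations. The transformation is therefore effective. ∎

## 6. Soundness and completeness

A *realisation* of $S$ consists of a model on an $\mathsf L$-frame, an assignment $\sigma$, and a map $f$ from nodes to worlds that sends $\prec$ into $\mathcal R$ and makes every item hold. The item $u:x$ holds if $\sigma(x)\in D_{f(u)}$. The items $u:A^\bullet$ and $u:A^\circ$ hold if $A$ is respectively true and false at $f(u)$.

Unfolding $\mathrm{fm}$ along the tree shows that $S$ has a realisation exactly when $\mathrm{fm}(S)$ is false somewhere in a model on an $\mathsf L$-frame. So part 2 says that $S$ is derivable exactly when it has no realisation.

### Soundness

Initial sequents have no realisation. It suffices to show that a realisation of a conclusion yields one of some premiss.

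For $R\forall$ and $R\Box$, interpret the fresh variable or node by a witness to the falsity of the consumed formula. For $R_D$, use seriality. For the other rules keep $\sigma$ and $f$. Except for $R_5$ and $R_{5dom}$, the added items of some premiss hold directly by the truth clauses, the rigidity of variables, or the rule's frame condition.

For these two rules, write $\mathcal R[a]$ for the set of successors of $a$. In a Euclidean frame, $a\mathcal Rb$ implies $\mathcal R[a]\subseteq\mathcal R[b]$, so mutually accessible worlds have the same successors. The images of the root's children are mutually accessible. If $u$ is not the root, then $f(u)\mathcal Rf(u)$, so $u\prec v$ makes $f(u)$ and $f(v)$ mutually accessible.

Hence the images of all non-root nodes have a common successor set $C$. It contains these images and includes $\mathcal R[f(\text{root})]$. If $\Box A$ is true at the image of a non-root node, then $A$ is true throughout $C$, so $\Box A$ is true at the image of every node. This proves $R_5$ sound. The images of non-root nodes are mutually accessible, so under either $\mathbf{CBF}$ or $\mathbf{BF}$ they have equal domains. This proves $R_{5dom}$ sound.

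### Completeness

Let $S$ be underivable, and take node names from a countable set. A *task* is a rule of $\mathsf{NQ.L}$ with a choice of all its parameters except a fresh variable or new node. List the tasks so that each appears infinitely often.

Put $S_0=S$. If the $n$th task applies to $S_n$, let $S_{n+1}$ be an underivable premiss; one exists because $S_n$ is underivable. Otherwise put $S_{n+1}=S_n$. Let $H$ be the set of all items that ever occur, on the union of the trees. Items disappear only by being consumed, so:

- **(H1)** $H$ contains no item $u:\bot^\bullet$ and no pair $u:P^\bullet$, $u:P^\circ$.
- **(H2)** $H$ is closed under the retaining rules. If $\mathbf D\in\mathsf L$, every node has a child.
- **(H3)** For each consumable item in $H$, the additions of one premiss of its rule are in $H$.

Put $x\sim y$ if $u:(x=y)^\bullet\in H$. By $Rig$, this does not depend on $u$. By $Ref$, it is reflexive. By $Repl$, if $x\sim y$, then replacing an occurrence of $x$ by $y$ in an item $u:P^\bullet$ of $H$ gives an item of $H$. Applied to equations, this shows that $\sim$ is symmetric and transitive. Write $[x]$ for the class of $x$.

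Take the nodes as worlds and $\leadsto$ as accessibility. Set
$$\sigma(x)=[x],\qquad D_u=\{[x]\mid u:x\in H\}.$$
Let $p$ hold of $([x_1],\dots,[x_n])$ at $u$ exactly when $u:p(x_1,\dots,x_n)^\bullet\in H$. By $Repl$, this is independent of representatives. Add one further world, related only to itself, with all classes as its domain and all predicates empty. This ensures that every $\sigma(x)$ lies in some domain.

The result is an $\mathsf L$-frame. Lemma 1(a) gives those of $\mathbf T,\mathbf B,\mathbf 4,\mathbf 5$ that are in $\mathsf L$. Likewise, (H2) gives $\mathbf D$ and $\mathbf{UI}$, and (H2) with Lemma 1(b) gives $\mathbf{CBF}$ and $\mathbf{BF}$.

We show by induction on weight that every item of $H$ holds, with $f$ the identity.

- Signature items hold by definition.
- An atom $P$ is true at $u$ exactly when $u:P^\bullet\in H$. With (H1), this settles atoms and $\bot$.
- Consumable items hold by (H3) and the induction hypothesis.
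- Let $u:\forall xA^\bullet\in H$. Each element of $D_u$ is $[z]$ for some $u:z\in H$. By (H2), $u:A(z/x)^\bullet\in H$, and this item holds by induction.
- Let $u:\Box A^\bullet\in H$ and $u\leadsto v$. By Lemma 1(b) and (H2), $v:A^\bullet\in H$, and this item holds by induction.

Thus $S$ has a realisation. This proves part 2 and completes the proof of the Theorem. ∎

## 7. Two remarks

**Hilbert systems.** Part 2 shows that $\mathsf{NQ.L}$ is equivalent to any axiom system that is sound and complete for $\mathsf L$-frames. The equivalence stated in [8] therefore follows from the same axiomatic completeness theorem that is quoted there. Our proof of the Theorem does not depend on it.

**More general frame conditions.** The saving over [9] does not come from restricting to the modal cube. Take any set of the path conditions $a\mathcal R^nb\wedge a\mathcal R^kc\Rightarrow b\mathcal Rc$ considered there, and let $\leadsto$ be the least relation that contains $\prec$ and satisfies them. Use $\leadsto$ instead of $\prec$ in $L\Box$, $R_{cbf}$ and $R_{bf}$, and delete the other transport rules.

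Lemma 1(b) is then trivial. Every morphism maps $\leadsto$ into $\leadsto$, because the preimage of $\leadsto$ contains $\prec$ and satisfies the path conditions. So Lemmas 2 and 3 hold with the same proofs, without Case 5, and Cut is admissible in these calculi too.
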